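\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}

\newcommand{\Pro}{\mathbb{P}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\oD}{\overline{\Delta}}
\DeclareMathOperator{\rk}{rk}
\newcommand{\heading}[1]{\medskip\noindent\textsc{#1.}}

\begin{document}

\title{A short proof of the asymmetric random Rado $1$-statement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A_1,\dots,A_r$ be irredundant partition-regular matrices, listed in decreasing order of density. Aigner-Horev and Person proved that if $p\ge Cn^{-1/m(A_1,A_2)}$, then with high probability every $r$-colouring of the random set $[n]_p$ has, for some $i$, a solution to $A_ix=0$ in colour $i$. Their proof adapts the sparsification argument which Mousset, Nenadov and Samotij devised for the Kohayakawa--Kreuter conjecture.

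We give a short proof of this theorem. A direct union bound shows that a union of independent random solutions to $A_1x=0$ has the required property, and a random greedy choice of disjoint solutions transfers the property to $[n]_p$. No weights, random types or counting of overlapping solutions are needed. The same argument gives the $1$-statement of the Kohayakawa--Kreuter conjecture.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Many theorems of Ramsey theory remain true inside sparse random structures. For graphs, the density at which this begins was found by R\"odl and Ruci\'nski~\cite{RR95}. Their theorem is \emph{symmetric}: one configuration is sought in all colours. This note concerns the \emph{asymmetric} problem for the integers, in which each colour has its own system of linear equations.

An $\ell\times k$ integer matrix $A$, with $\ell\ge1$, is \emph{partition-regular} if $Ax=0$ has a monochromatic solution under every finite colouring of $\NN$. Such matrices were characterised by Rado~\cite{Rado}. If, in addition, $A$ has rank $\ell$ and is \emph{irredundant}, meaning that some solution has pairwise distinct entries, then $A$ is a \emph{Rado matrix}. For $W\subseteq[k]$, let $A_{\overline W}$ consist of the columns of $A$ indexed by $\overline W=[k]\setminus W$, and put
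\[
\rho_A(W):=|W|-\rk A+\rk A_{\overline W}.
\]
For Rado matrices $A$ and $B$, the densities introduced in~\cite{RR97} and~\cite{AHP} are, respectively,
\[
m(A):=\max_{\substack{W\subseteq[k]\\|W|\ge2}}\frac{|W|-1}{\rho_A(W)-1}
\qquad\text{and}\qquad
m(A,B):=\max_{\substack{W\subseteq[k]\\|W|\ge2}}\frac{|W|}{\rho_A(W)-1+1/m(B)}.
\]
The denominators are positive by Lemma~\ref{lem:linear}.

Write $X\to(A_1,\dots,A_r)$ if every colouring $X\to[r]$ has, for some $i$, a solution to $A_ix=0$ whose entries are pairwise distinct and all of colour $i$. Let $[n]_p$ contain each element of $[n]$ independently with probability $p$. In the symmetric case $A_1=\dots=A_r=A$, the threshold for $[n]_p\to(A_1,\dots,A_r)$ is $n^{-1/m(A)}$, by the work of R\"odl and Ruci\'nski~\cite{RR97} and of Friedgut, R\"odl and Schacht~\cite{FRS10}. In general, Hancock, Staden and Treglown~\cite{HST19} bounded the threshold from above by $\max_i n^{-1/m(A_i)}$. Aigner-Horev and Person~\cite{AHP} improved this as follows, and conjectured that their bound is best possible.

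\begin{theorem}[Aigner-Horev and Person~\cite{AHP}]\label{thm:Rado}
Let $r\ge2$ and let $A_1,\dots,A_r$ be Rado matrices with $m(A_1)\ge m(A_2)\ge\dots\ge m(A_r)$. There is a constant $C>0$ such that $p\ge Cn^{-1/m(A_1,A_2)}$ implies
\[
\lim_{n\to\infty}\Pro\big[[n]_p\to(A_1,\dots,A_r)\big]=1.
\]
\end{theorem}

Zohar~\cite{Zohar} independently proved this for arithmetic progressions, together with the matching $0$-statement. Hancock and Treglown~\cite{HT22} proved the $0$-statement for single equations. The graph analogue of Theorem~\ref{thm:Rado} is the $1$-statement of the Kohayakawa--Kreuter conjecture~\cite{KK97}. Gugelmann, Nenadov, Person, \v{S}kori\'c, Steger and Thomas~\cite{GNPSST17} obtained it up to a logarithmic factor, and Mousset, Nenadov and Samotij~\cite{MNS} proved it in full. Our aim is to give a short proof of Theorem~\ref{thm:Rado}.

To see where the difficulty lies, recall the container approach~\cite{BMS15,ST15}, which Nenadov and Steger~\cite{NS16} used for the symmetric problem and which was adapted to the asymmetric one in~\cite{GNPSST17}. In a bad colouring, each of the colour classes $2,\dots,r$ lies in a container determined by a \emph{signature} of size $O(t)$, where $t\approx n^{1-1/m(A_2)}$. The part of $[n]_p$ outside the containers has no solution to $A_1x=0$, and for fixed containers this has probability $\ee^{-\Omega(Ct)}$. But if $m(A_1)>m(A_2)$, then $[n]_p$ has $\ee^{\Theta(t\log n)}$ subsets of size $t$, so the union bound over signatures loses a logarithm.

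The proofs in~\cite{MNS,AHP}, which are the closest to ours, remove the logarithm in several steps. They find a system of weights by compactness, assign random types to the elements, and thin each type at its own rate. They then cover the signatures by partial solutions and count the possible overlapping unions recursively, with the help of second moment estimates. Suen's inequality completes the argument.

We need none of these steps, because we take the union bound in a different probability space. Let $R$ be the union of $M$ independent, uniformly random solutions to $A_1x=0$, where $M$ is a large constant multiple of $t$. As $R$ has only $O(M)$ elements, no logarithm appears, and $R\to(A_1,\dots,A_r)$ fails with probability $\ee^{-\Omega(M)}$. Now pick $M$ disjoint solutions inside $[n]_p$, one at a time and at random. By Janson's inequality, at each step we are very likely to have at least $1-\delta$ times the expected number of solutions to choose from. While this holds, no outcome is more than $(1-\delta)^{-M}$ times as likely as under independent sampling. For small $\delta$ this loss is affordable.

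This comparison (Lemma~\ref{lem:compare}) is the new ingredient; the other ideas have precedents. The use of many disjoint copies of the denser configuration goes back to Kohayakawa and Kreuter~\cite{KK97}. Mendon\c{c}a, Miralaei and Mota~\cite{MMM25} used containers to prove an asymmetric Ramsey property of a union of random cliques, a result close to our Lemma~\ref{lem:sample}. We prove that lemma by the sample compression argument of Littlestone and Warmuth (see~\cite{FW95}). The results used without proof are the container theorem, Janson's inequality, Rado's characterisation, and the supersaturation theorem of Frankl, Graham and R\"odl. The proof in~\cite{AHP} relies on the same results, with Suen's inequality in place of Janson's.

Section~\ref{sec:technical} states a general result about hypergraphs, and Section~\ref{sec:compare} proves it. Section~\ref{sec:aux} contains the facts about Rado matrices needed to derive Theorem~\ref{thm:Rado}, which is done in Section~\ref{sec:Rado}. Section~\ref{sec:conclude} notes two further consequences.

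\section{Main technical result}\label{sec:technical}

Let $H_1,\dots,H_r$ be hypergraphs on $[n]$, each with at least one edge. Call $X\subseteq[n]$ \emph{Ramsey} if it has no partition $X=I_1\cup\dots\cup I_r$ with $I_i$ independent in $H_i$ for every $i$. We impose three conditions. The first two are versions of the conditions with the same names in~\cite{AHP}.

\heading{Ramseyness}
The tuple $(H_1,\dots,H_r)$ is \emph{$\eps$-Ramsey} if, whenever $[n]=U_1\cup\dots\cup U_r$, some $i$ satisfies $e(H_i[U_i])>\eps e(H_i)$. The sets $U_i$ may overlap.

\heading{Containerability}
A hypergraph $H$ on $[n]$ is \emph{$(\eps,s,t)$-containerable} if there is a map $f$, from $s$-tuples of subsets of $[n]$ to subsets of $[n]$, such that
\begin{itemize}
\item every value of $f$ spans at most $\eps e(H)$ edges of $H$;
\item every independent set $I$ has subsets $T_1,\dots,T_s$, each of size at most $t$, with $I\subseteq f(T_1,\dots,T_s)$.
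\end{itemize}
The property is preserved when $s$ or $t$ is increased. Let $\Delta_j(H)$ be the largest number of edges containing a given set of $j$ vertices. We use the container theorem of Saxton and Thomason in the following form, in which their co-degree function has been bounded by maximum degrees.

\begin{theorem}[{\cite[Corollary~3.6]{ST15}}]\label{thm:containers}
For all $k\ge2$ and $0<\eps<1/2$ there are $\gamma>0$ and $s\in\NN$ with the following property. If $0<\tau<1/2$ and $H$ is a nonempty $k$-uniform hypergraph on $[n]$ with
\[
\Delta_j(H)\le\gamma\,\tau^{j-1}e(H)/n\qquad\text{for }2\le j\le k,
\]
then $H$ is $(\eps,s,s\tau n)$-containerable.
\end{theorem}

\heading{The Janson exponent}
For a nonempty $k$-uniform hypergraph $H$ on $[n]$ and $0<p\le1$, put
\[
\mu:=p^ke(H),\qquad \oD:=\sum_{E\cap F\ne\emptyset}p^{|E\cup F|},\qquad \Phi(H,p):=\mu^2/\,\oD.
\]
The sum is over ordered pairs of edges and includes $E=F$. Janson's inequality (\cite{J90}; see also~\cite[Theorem~2.14]{JLR}) states that
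\begin{equation}\label{eq:Janson}
\Pro\big[e(H[[n]_p])\le\mu-u\big]\le\exp\big(-u^2/(2\oD)\big)\qquad\text{for }0\le u\le\mu.
\end{equation}
Our third condition is that $\Phi(H_1,p)$ be large compared with $t$.

\begin{theorem}[Main technical result]\label{thm:main}
For all integers $r,k\ge2$ and $s\ge1$ and all $0<\eps<1$ there is an $L>0$ such that the following holds for all $n,t\in\NN$ and $0<p\le1$. Suppose that $(H_1,\dots,H_r)$ is $\eps$-Ramsey, that $H_2,\dots,H_r$ are $(\eps,s,t)$-containerable, and that $H_1$ is $k$-uniform. If $\Phi(H_1,p)\ge Lt$, then
\[
\Pro\big[[n]_p\text{ is not Ramsey}\big]\le2\ee^{-t}.
\]
\end{theorem}

\begin{remark}
The inequality $\Phi(H_1,p)\ge Lt$ replaces both the tameness and the boundedness conditions of~\cite{AHP}. It is only a lower bound, so there is no need to balance $H_1$ by a weight function.
\end{remark}

\section{A comparison with independent random edges}\label{sec:compare}

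Given a hypergraph $H$, let $R_M(H)$ be the union of $M$ edges of $H$ chosen uniformly and independently. We first show that $R_M(H_1)$ is likely to be Ramsey, and then compare it with $[n]_p$.

\begin{lemma}\label{lem:sample}
Let $H_1,\dots,H_r$ be as in Theorem~\ref{thm:main}, and let $M=Dt$, where the integer $D$ is sufficiently large in terms of $r,k,s$ and $\eps$. Then
\[
\Pro\big[R_M(H_1)\text{ is not Ramsey}\big]\le\ee^{-\eps M/2}.
\]
\end{lemma}

\begin{proof}
Let $f_2,\dots,f_r$ be the container maps and put $a:=(r-1)s$. Write the random edges $E_1,\dots,E_M$, each in increasing order, as the rows of an $M\times k$ array. A \emph{pattern} is a tuple $P=(P_{i,h}:2\le i\le r,\ h\in[s])$ of sets of at most $t$ cells of the array. The number of patterns is at most $(\ee kM/t)^{at}=(\ee kD)^{at}$.

Fix a pattern $P$. Let $T_{i,h}$ be the set of vertices written in the cells of $P_{i,h}$, and let
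\[
U_P:=[n]\setminus\bigcup_{i=2}^rf_i(T_{i,1},\dots,T_{i,s}).
\]
The $i$th set in the union spans at most $\eps e(H_i)$ edges of $H_i$. By Ramseyness, $U_P$ therefore spans more than $\eps e(H_1)$ edges of $H_1$. Moreover, $U_P$ is determined by the at most $at$ rows which meet $P$. Conditioned on these rows, each of the other rows lies inside $U_P$ independently with probability more than $\eps$. Hence
\[
\Pro\big[\text{no $E_j$ lies inside }U_P\big]\le\ee^{-\eps(M-at)}.
\]

Suppose now that $R:=E_1\cup\dots\cup E_M$ has a partition $I_1\cup\dots\cup I_r$ with $I_i$ independent in $H_i$. For $i\ge2$, the sets which containerability provides for $I_i$ are subsets of $R$, so some pattern $P$ produces all of them. For this pattern $R\cap U_P\subseteq I_1$, and so no $E_j$ lies inside $U_P$. By the union bound, $R$ fails to be Ramsey with probability at most
\[
(\ee kD)^{at}\,\ee^{-\eps(D-a)t}\le\ee^{-\eps Dt/2},
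\]
provided that $a\log(\ee kD)+\eps a\le\eps D/2$.
\end{proof}

\begin{lemma}\label{lem:compare}
Let $H$ be a nonempty $k$-uniform hypergraph on $[n]$, where $k\ge2$. Let $M\in\NN$ and $0<\delta<1$ satisfy $\Phi(H,p)\ge4k^2M/\delta^2$. If a family $\cD$ of subsets of $[n]$ is closed under taking subsets, then
\[
\Pro\big[[n]_p\in\cD\big]\le(1-\delta)^{-M}\Big(\Pro\big[R_M(H)\in\cD\big]+\ee^{-M}\Big).
\]
\end{lemma}

\begin{proof}
Let $X:=[n]_p$, and for $S\subseteq[n]$ let $Y_S:=e(H[X\setminus S])$. Fix a set $S$ with $|S|\le kM$. Since $p^{2k}\sum_v\deg(v)^2=p^{2k}\sum_{E,F}|E\cap F|\le k\oD$, the Cauchy--Schwarz inequality gives
\[
\mu-\Ex Y_S\le p^k\sum_{v\in S}\deg(v)\le\sqrt{kM\cdot k\oD}\le\delta\mu/2.
\]
Apply~\eqref{eq:Janson} with $u=\delta\mu/2$ to the hypergraph of edges disjoint from $S$. Deleting edges does not increase $\oD$, so
\begin{equation}\label{eq:stop}
\Pro\big[Y_S<(1-\delta)\mu\big]\le\exp\big(-\delta^2\Phi(H,p)/8\big)\le\ee^{-2M}.
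\end{equation}

Given $X$, build a sequence of disjoint edges as follows, starting from the empty sequence. Let $S$ be the union of the edges chosen so far. If $M$ edges have been chosen, or if $Y_S<(1-\delta)\mu$, stop and output the sequence. Otherwise append a uniformly random edge of $H[X\setminus S]$ and repeat.

Fix a sequence $\sigma$ of $j$ pairwise disjoint edges of $H$, where $0\le j\le M$, and let $S$ be its union. Every choice is made among at least $(1-\delta)\mu$ edges. Thus, for any value of $X$, the conditional probability that the output is $\sigma$ is at most $((1-\delta)\mu)^{-j}$. This conditional probability is zero unless $S\subseteq X$, an event of probability $p^{kj}$. If $j<M$, it is also zero unless $Y_S<(1-\delta)\mu$. The last event depends only on $X\setminus S$, so it is independent of the event $S\subseteq X$. Using $\mu=p^ke(H)$ and~\eqref{eq:stop}, we obtain
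\[
\Pro[\text{the output is }\sigma]\le(1-\delta)^{-M}e(H)^{-j}\cdot
\begin{cases}
1&\text{if }j=M,\\
\ee^{-2M}&\text{if }j<M.
\end{cases}
\]

If $X\in\cD$, then the union of the output is in $\cD$, being a subset of $X$. Exactly $e(H)^M\,\Pro[R_M(H)\in\cD]$ sequences of $M$ edges, disjoint or not, have their union in $\cD$. For each $0\le j<M$ there are $e(H)^j$ sequences of $j$ edges in all. Summing over $\sigma$ and using $M\ee^{-2M}\le\ee^{-M}$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $D\ge4/\eps$ as in Lemma~\ref{lem:sample}, and put $M:=Dt$, $\delta:=1-\ee^{-\eps/4}$ and $L:=4k^2D/\delta^2$. The sets which are not Ramsey form a family closed under taking subsets. Lemmas~\ref{lem:sample} and~\ref{lem:compare} therefore give
\[
\Pro\big[[n]_p\text{ is not Ramsey}\big]\le\ee^{\eps M/4}\big(\ee^{-\eps M/2}+\ee^{-M}\big)\le2\ee^{-\eps M/4}\le2\ee^{-t}.\qedhere
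\]
\end{proof}

\section{Auxiliary results for Rado matrices}\label{sec:aux}

The facts in this section are known in similar forms (see~\cite{RR97,HST19,AHP}); we include their short proofs. Let $A$ be a Rado matrix with $k$ columns and put $d:=k-\rk A$. Let $H_A$ be the $k$-uniform hypergraph on $[n]$ whose edges are the sets $\{x_1,\dots,x_k\}$, where $x\in[n]^k$ solves $Ax=0$ and has distinct entries.

The real solutions which vanish on $W\subseteq[k]$ form a space of dimension $|\overline W|-\rk A_{\overline W}=d-\rho_A(W)$. Hence $\rho_A(W)$ is the dimension of the projection of $\ker A$ to the coordinates in $W$.

\begin{lemma}\label{lem:linear}
Every Rado matrix $A$ has the following properties.
\begin{enumerate}
\item[(i)] $\rho_A(W)=1$ if $|W|=1$, and $\rho_A(W)\ge2$ if $|W|\ge2$. Moreover, $k\ge2$ and $m(A)>1$.
\item[(ii)] There are at most $n^d$ solutions in $[n]^k$, and $O(n^{d-1})$ of them have a repeated entry.
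\item[(iii)] $\Delta_j(H_A)\le j!\sum_{|W|=j}n^{d-\rho_A(W)}$ for $1\le j\le k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Partition-regularity gives a solution with positive entries. Hence $\rho_A(\{i\})=1$ for all $i$, and $k\ge2$ because $A\ne0$. Suppose that $\rho_A(\{i,j\})=1$ for some $i\ne j$. Then there is a $\lambda>0$ such that all solutions satisfy $x_j=\lambda x_i$, and $\lambda\ne1$ by irredundancy. Colouring $y\in\NN$ by the parity of $\lfloor\log_\lambda y\rfloor$ leaves no monochromatic solution, a contradiction. As $\rho_A$ is monotone, $\rho_A(W)\ge2$ whenever $|W|\ge2$. Taking $W=[k]$ gives $m(A)\ge(k-1)/(d-1)>1$.

An affine subspace of $\RR^k$ of dimension $h$ has at most $n^h$ points in $[n]^k$, since some $h$ coordinates determine the others. This gives~(ii), because each equation $x_i=x_j$ with $i\ne j$ defines a proper subspace of $\ker A$. It also shows that at most $n^{d-\rho_A(W)}$ solutions in $[n]^k$ take prescribed values on $W$. Summing over the ways to place $j$ given integers among the $k$ coordinates gives~(iii).
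\end{proof}

\begin{lemma}\label{lem:density}
Let $A$ and $B$ be Rado matrices with $m(A)\ge m(B)$. Every nonempty set $W$ of column indices of $A$ satisfies
\[
\rho_A(W)-\frac{|W|}{m(A,B)}\ge1-\frac1{m(B)}.
\]
\end{lemma}

\begin{proof}
For $|W|\ge2$ this is the definition of $m(A,B)$. For $|W|=1$ it says that $m(A,B)\ge m(B)$. This holds because a set $U$ attaining the maximum in $m(A)$ satisfies
\[
\rho_A(U)-1+\frac1{m(B)}=\frac{|U|-1}{m(A)}+\frac1{m(B)}\le\frac{|U|}{m(B)}.\qedhere
\]
\end{proof}

Ramseyness comes from the following theorem of Frankl, Graham and R\"odl, which we apply to a block diagonal matrix as in~\cite{AHP}.

\begin{theorem}[{\cite[Theorem~1]{FGR88}}]\label{thm:FGR}
Let $B$ be a partition-regular $\ell\times k$ matrix of rank $\ell$ and let $r\in\NN$. There is a $c>0$ such that, for large $n$, every $r$-colouring of $[n]$ has a colour class containing at least $cn^{k-\ell}$ solutions to $Bx=0$.
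\end{theorem}

\begin{lemma}\label{lem:Ramsey}
Let $A_1,\dots,A_r$ be Rado matrices and let $d_i:=\dim\ker A_i$. There is an $\eps\in(0,1/2)$ such that, for large $n$, the tuple $(H_{A_1},\dots,H_{A_r})$ is $\eps$-Ramsey and $e(H_{A_i})>\eps n^{d_i}$ for all $i$.
\end{lemma}

\begin{proof}
By Rado's characterisation~\cite{Rado}, a matrix is partition-regular if and only if its columns can be split into classes $C_1,C_2,\dots$ so that the sum of each class lies in the rational span of the earlier classes (for $C_1$, the sum is zero). Merging the $h$th classes of $A_1,\dots,A_r$, for every $h$, shows that $B:=\mathrm{diag}(A_1,\dots,A_r)$ is partition-regular. It also has full row rank.

Let $[n]=U_1\cup\dots\cup U_r$. By Theorem~\ref{thm:FGR}, some $U_j$ contains at least $cn^{d_1+\dots+d_r}$ solutions to $Bx=0$. The number of these solutions is $N_1\cdots N_r$, where $N_i\le n^{d_i}$ counts the solutions to $A_ix=0$ in $U_j$. Hence $N_i\ge cn^{d_i}$ for every $i$. Only $O(n^{d_i-1})$ solutions have a repeated entry, and each edge arises from boundedly many solutions. So, for a suitable constant $\eps\in(0,1/2)$ and large $n$,
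\[
e(H_{A_i}[U_j])>\eps n^{d_i}\ge\eps e(H_{A_i})\qquad\text{for every }i.
\]
This gives the bound on $e(H_{A_i})$, and the case $i=j$ gives Ramseyness.
\end{proof}

\section{Proof of Theorem~\ref{thm:Rado}}\label{sec:Rado}

Let $A_i$ have $k_i$ columns. Put $H_i:=H_{A_i}$, $d_i:=k_i-\rk A_i$ and $\beta:=1/m(A_2)$, so that $0<\beta<1$ by Lemma~\ref{lem:linear}(i). A set $X\subseteq[n]$ is Ramsey exactly when $X\to(A_1,\dots,A_r)$. We check the three conditions of Theorem~\ref{thm:main} for large $n$. Implicit constants depend only on $A_1,\dots,A_r$.

\heading{Ramseyness}
Lemma~\ref{lem:Ramsey} provides an $\eps$ for which $(H_1,\dots,H_r)$ is $\eps$-Ramsey and $e(H_i)>\eps n^{d_i}$ for all $i$.

\heading{Containerability of $H_2,\dots,H_r$}
Let $i\ge2$ and $2\le j\le k_i$. Every $W\subseteq[k_i]$ of size $j$ satisfies $\rho_{A_i}(W)-1\ge(j-1)/m(A_i)\ge(j-1)\beta$. By Lemma~\ref{lem:linear}(iii),
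\[
\Delta_j(H_i)=O\big(n^{d_i-1-(j-1)\beta}\big)=O\big(n^{-(j-1)\beta}e(H_i)/n\big).
\]
Thus Theorem~\ref{thm:containers} applies with $\tau=Kn^{-\beta}$ for a large constant $K$. Consequently $H_2,\dots,H_r$ are all $(\eps,s,t)$-containerable, where $s$ is a constant and $t:=\lceil sKn^{1-\beta}\rceil$.

\heading{The Janson exponent of $H_1$}
Write $k:=k_1$ and let $p\ge Cn^{-1/m(A_1,A_2)}$, where $C\ge1$. At most $e(H_1)\binom kj\Delta_j(H_1)$ ordered pairs of edges share exactly $j$ vertices, and each such pair contributes $p^{2k-j}$ to $\oD$. Together with Lemma~\ref{lem:linear}(iii), this gives
\begin{equation}\label{eq:Phi}
\frac1{\Phi(H_1,p)}\le\sum_{j=1}^k\binom kj\frac{\Delta_j(H_1)}{p^je(H_1)}
=O\Bigg(\sum_{\emptyset\ne W\subseteq[k]}\frac1{n^{\rho_{A_1}(W)}p^{|W|}}\Bigg).
\end{equation}
By Lemma~\ref{lem:density}, each denominator in the last sum is at least $Cn^{1-\beta}$. Hence $\Phi(H_1,p)=\Omega(Ct)$.

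\medskip
Let $L=L(r,k,s,\eps)$ be given by Theorem~\ref{thm:main}, and choose $C$ so large that $\Phi(H_1,p)\ge Lt$. Then $[n]_p\to(A_1,\dots,A_r)$ with probability at least $1-2\ee^{-t}$, and $t\to\infty$ because $\beta<1$. \qed

\section{Concluding remarks}\label{sec:conclude}

The proof also determines the order of the exponent in the failure probability. Put $\Psi:=\min_{W\ne\emptyset}n^{\rho_{A_1}(W)}p^{|W|}$. Containerability persists when $t$ grows, so Theorem~\ref{thm:main} may be applied with $t=\lfloor\Phi(H_1,p)/L\rfloor$. By~\eqref{eq:Phi}, the conclusion of Theorem~\ref{thm:Rado} then fails with probability at most $\ee^{-\Omega(\Psi)}$. Conversely, let $p\le1/2$ and let $W$ attain $\Psi$. The solutions to $A_1x=0$ with distinct entries in $[n]$ give at most $n^{\rho_{A_1}(W)}$ sets $\{x_i:i\in W\}$. By Harris's inequality, $[n]_p$ contains none of these sets with probability at least $\ee^{-2\Psi}$, and in that case all of $[n]_p$ may receive colour $1$.

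Theorem~\ref{thm:main} also gives the theorem of Mousset, Nenadov and Samotij~\cite{MNS}. In their notation, let $F_1,\dots,F_r$ be graphs with $m_2(F_1)\ge\dots\ge m_2(F_r)$ and $m_2(F_2)\ge1$, and let $H_i$ be the hypergraph of copies of $F_i$ on the vertex set $E(K_N)$. Ramsey's theorem with averaging gives Ramseyness, and the container theorem for $F_i$-free graphs gives containerability with $t=\Theta(N^{2-1/m_2(F_2)})$; both standard facts are stated in~\cite[Section~2]{MNS}. Finally,
\[
\Phi(H_1,p)=\Omega\Big(\min_{F\subseteq F_1,\ e(F)\ge1}N^{v(F)}p^{e(F)}\Big),
\]
which is $\Omega(Ct)$ for $C\ge1$ and $p\ge CN^{-1/m_2(F_1,F_2)}$, by the definition of $m_2(F_1,F_2)$.

\end{document}
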